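\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,xspace,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\prob}[1]{$1\mid\mathrm{rep}\mid\max_j\sum_i #1_{i,j}$}
\newcommand{\CES}{\prob{C}\xspace}
\newcommand{\WES}{\prob{W}\xspace}
\newcommand{\LES}{\prob{L}\xspace}
\newcommand{\EBP}{\textsc{Exact Bin Packing}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\up}{\mathord{\uparrow}}

\title{Strong NP-Hardness of Fair Repetitive Scheduling\\ over Short Horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the same clients return to a facility day after day, a delay imposed on one day can be repaid on another. In fair repetitive scheduling, each of $n$ clients has one job on each of $q$ days, and a single machine must order the jobs so that no client's total completion time exceeds a threshold. This problem is easy for two days. For a larger fixed number of days only weak NP-hardness was known, and the case of identical days was open. We prove strong NP-hardness for every $q\ge3$, which is the best possible range. For every $q\ge 4$ this holds even if all days are identical. For three identical days we prove NP-hardness and exclude pseudo-polynomial algorithms unless $\mathrm{FPT}=\mathrm{W}[1]$. We also show that the waiting time and lateness variants are strongly NP-hard from two days on, and that all three variants are W[1]-hard in the number of clients under unary encoding.
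\end{abstract}

\section{Introduction}

Scheduling theory~\cite{Pinedo} mostly evaluates one schedule at a time. Yet a clinic, a port or a workshop often serves the same customers for many days, and each customer judges the service by its cumulative effect. Hermelin, Molter, Niedermeier, Pinedo and Shabtay~\cite{HMNPS} proposed a framework for such settings. Its basic problem, \CES, asks for one job order per day such that every client has total completion time at most~$K$.

In this paper we study the case that is most natural in applications: few days and moderate processing times. Weak NP-hardness says nothing about this case, since it leaves room for a pseudo-polynomial algorithm. We show that such an algorithm is unlikely to exist for any horizon longer than two days, even when every client submits the same job each day.

\subsection{Related work}

\textbf{Exact algorithms and hardness.} The study of repetitive fairness on a single machine began with the tardy jobs criterion of Heeger et al.~\cite{Heeger}. Hermelin et al.~\cite{HMNPS} solved \CES in $O(n\log n)$ time for $q=2$ and proved weak NP-hardness for $q\ge4$. They obtained strong NP-hardness, and W[1]-hardness in $q$ for unary input, by reductions in which the number of days is unbounded. They also treated waiting times (\WES) and lateness (\LES), and listed four open questions. These concern the smallest hard values of $q$, unary input with constant $q$, unary input with parameter $n$, and lateness with parameter $q+K$.

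The closest work to ours is by Koren, Pinedo and Shabtay~\cite{KPS}. They answered the first question by proving weak NP-hardness of \CES for $q=3$ and of \WES for $q=2$. They end with two open problems. One is whether the cases with fixed $q$ are solvable in pseudo-polynomial time. The other is the complexity of the \emph{day-invariant} case, where processing times do not depend on the day. For completion times, not even NP-hardness was known in this case.

\medskip\noindent
\textbf{Approximation and heuristics.} Hermelin, Segev and Shabtay~\cite{HSS} gave a $2$-approximation for \CES, a PTAS for constant $q$, and stronger guarantees for day-invariant instances. Plotkin, Fink and Shabtay~\cite{PFS} designed heuristics and solved the case of unit processing times.

\subsection{Our contribution}

Our main result addresses both open problems of~\cite{KPS}.

\begin{theorem}\label{thm:main}
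Fix the number of days $q$.
\begin{enumerate}
\item[(a)] For every $q\ge3$, the \CES problem is strongly NP-hard.
\item[(b)] For every $q\ge4$, it is strongly NP-hard even on day-invariant instances.
\item[(c)] For $q=3$, it is NP-hard on day-invariant instances, and has no pseudo-polynomial algorithm on these instances unless $\mathrm{FPT}=\mathrm{W}[1]$.
\end{enumerate}
\end{theorem}

In view of the two-day algorithm of~\cite{HMNPS}, part~(a) completes the classification by the number of days. Parts~(b) and~(c) cover all remaining horizons in the day-invariant case. Part~(c) is weaker than part~(b): we do not prove strong NP-hardness for three identical days.

We further obtain the following results, which together with Theorem~\ref{thm:main} answer the three remaining questions of~\cite{HMNPS}.
\begin{itemize}
\item \emph{Two days:} \WES and \LES are strongly NP-hard for every $q\ge2$. For lateness this holds with $K=0$.
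\item \emph{Few clients:} All three problems are W[1]-hard in $n$ when the input is unary.
\end{itemize}

\subsection{Techniques}

We use standard notions from classical and parameterized complexity~\cite{GJ,DF}. Most of our reductions start from bin packing, which was already used in~\cite{HMNPS} with two days per bin. Here all bins must share the same few days. We represent bins and items by clients, and an item enters a bin by preceding it unusually often. For two days, this extends a construction of~\cite{KPS} from two large jobs to many.

Identical days need more, since we cannot reserve any day for a gadget. We use the classical fact that the sum of completion times, weighted by processing times, does not depend on the order of the jobs (see~\cite{Queyranne}, and~\cite{HSS} for its use in this model). We choose $K$ so that this identity leaves the large clients no slack. An item then has to precede each bin on at least one day, and a congruence forces it to precede some bin twice. Proving that a fair solution exists for yes-instances takes an explicit design of $q$ permutations.

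\subsection{Paper organization}

Section~\ref{sec:model} fixes notation and collects our tools. Sections~\ref{sec:C}, \ref{sec:W} and~\ref{sec:L} deal with completion times, waiting times and lateness. Section~\ref{sec:end} summarizes the results and states what is left open.

\section{The Model and Basic Tools}\label{sec:model}

\subsection{Formal definitions}

Client $j\in\{1,\dots,n\}$ has a job with integer processing time $p_{i,j}\ge0$ on day $i\in\{1,\dots,q\}$. A \emph{solution} orders the jobs of each day. The completion time $C_{i,j}$ is the total processing time of the jobs of day $i$ up to and including that of client $j$. The waiting time is $W_{i,j}=C_{i,j}-p_{i,j}$. Given due dates $d_{i,j}$, the lateness is $L_{i,j}=C_{i,j}-d_{i,j}$. A solution is \emph{$K$-fair} if, for every client, the relevant quantity sums to at most $K$ over all days. Our three problems ask whether a $K$-fair solution exists. An instance is \emph{day-invariant} if $p_{i,j}=p_j$ for all $i$ and $j$.

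\begin{definition}
\EBP: Given integers $m$ and $B$ and items of integer sizes $a_1,\dots,a_\nu\in\{1,\dots,B\}$ with total size $A=mB$, can the items be split into groups $G_1,\dots,G_m$, each of total size $B$?
\end{definition}

For $m=2$ this is \textsc{Partition}, which is NP-hard, and in general it contains \textsc{3-Partition}, which is strongly NP-hard~\cite{GJ}. Under unary encoding, bin packing is W[1]-hard in the number of bins~\cite{JKMS}. Adding items of size one transfers this to the exact version.

\subsection{Two equal days}

Suppose that each client $j$ has the same processing time $p_j$ on days 1 and 2. Write $p(X)=\sum_{j\in X}p_j$, and let $P$ be the sum of all $p_j$. Client $j$ is \emph{below} client $k$, and $k$ is \emph{above} $j$, if $j$ precedes $k$ on both days. This is a strict partial order. Let $\dn k$ and $\up k$ be the sets of clients below and above~$k$. Every other client $j\neq k$ precedes $k$ on exactly one of the two days, so
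\begin{equation}\label{eq:two}
C_{1,k}+C_{2,k}=P+p_k+p(\dn k)-p(\up k).
\end{equation}

\subsection{Day-invariant instances}

For a solution of a day-invariant instance, let $t_{j,k}$ be the number of days on which $j$ is scheduled no later than $k$. Thus $t_{k,k}=q$, and $t_{j,k}+t_{k,j}=q$ for $j\ne k$. The total completion time of $k$ is $\sum_j t_{j,k}p_j$.

Our day-invariant instances have two scales. We set
\[
p_j=Hw_j+\eps_j,\qquad K=HK_0+\kappa,\qquad H=|\kappa|+q\sum\nolimits_j|\eps_j|+1,
\]
where all numbers are integers and $w_j\ge0$. We call $w_j$ the \emph{weight} of $j$, and we call $j$ \emph{heavy} if $w_j>0$. The total completion time of $k$ is $H\tau_k+\lambda_k$, where
\[
\tau_k=\sum\nolimits_j t_{j,k}w_j\qquad\text{and}\qquad\lambda_k=\sum\nolimits_j t_{j,k}\eps_j .
\]

\begin{lemma}\label{lem:scales}
The following hold for such an instance.
\begin{enumerate}
\item[(i)] A solution is $K$-fair if and only if every client $k$ has either $\tau_k<K_0$, or $\tau_k=K_0$ and $\lambda_k\le\kappa$.
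\item[(ii)] If some solution has $\tau_k=K_0$ for all heavy $k$, then so does every $K$-fair solution.
\item[(iii)] If $t_{j,k}=0$, then $\tau_j\ge\tau_k+qw_j$. If in addition $\tau_j=\tau_k$, then no heavy client is scheduled between $k$ and $j$ on any day.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from $|\lambda_k-\kappa|<H$. For (ii), note that
\[
\sum\nolimits_k w_k\tau_k=\frac q2\Big(\big(\sum\nolimits_k w_k\big)^2+\sum\nolimits_k w_k^2\Big)
\]
in every solution. Under the hypothesis this constant equals $K_0\sum_k w_k$, so the inequalities $\tau_k\le K_0$ are tight for all heavy $k$. In (iii), client $k$ precedes $j$ on every day. Each day therefore adds to $\tau_j-\tau_k$ the weight of $j$ and of the clients between them.
\end{proof}

The next lemma is known (see~\cite{PFS}); we include the short proof.

\begin{lemma}\label{lem:even}
Let $m$ be odd, and let $g=0$ or $g\ge2$. There are $g$ orders of $m$ objects in which the positions of every object sum to $g(m+1)/2$.
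\end{lemma}
\begin{proof}
An order and its reverse handle $g=2$, so it suffices to handle $g=3$. Write $m=2r-1$. For $1\le s\le r$, give one object the positions $(s,\,r-1+s,\,2r+1-2s)$. For $1\le s<r$, give one object the positions $(r+s,\,s,\,2r-2s)$. Each coordinate runs through $1,\dots,m$, and every sum is $3r$.
\end{proof}

\subsection{An illustrative example}

Take three identical days and three clients with processing times $1$, $2$ and $4$. Schedule them in increasing order on day 1 and in decreasing order on days 2 and 3. The totals are $1+7+7$, $3+6+6$ and $7+4+4$, so all three equal $15$. By the identity in the proof of Lemma~\ref{lem:scales}, every $15$-fair solution gives each client exactly $15$. Geometric sequences of this kind appear in both of our day-invariant reductions.

\section{The {\boldmath\CES} Problem}\label{sec:C}

We prove the three parts of Theorem~\ref{thm:main} in turn, and then consider instances with few clients.

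\subsection{Strong NP-hardness for three days}

The first two days of our construction encode the packing: an item is in a bin if it is below it. The third day delays all items so much that none can afford to stay unpacked.

\begin{theorem}\label{thm:three}
The \CES problem is strongly NP-hard for every $q\ge3$.
\end{theorem}
\begin{proof}
Days with only zero processing times change nothing, so let $q=3$. Given an instance of \EBP, put $M=A+1$, $D=\nu M$ and $L=7D$. Note that $B\le A<D$. We list the processing times of each client as a triple.
\begin{itemize}
\item There are $m$ bin clients $x_1,\dots,x_m$ with times $(L,L,0)$.
\item There is a client $y$ with times $(L-D,\,L-D,\,0)$.
\item There is a client $z$ with times $(B+D,\,B+D,\,2L-2D)$.
\item Each item $j$ is a client with times $(a_j,a_j,M)$.
\item The threshold is $K=P+L+B$, where $P$ is the total processing time of day 1.
\end{itemize}
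All numbers are polynomial in $\nu$ and $A$. By~\eqref{eq:two}, a solution is $K$-fair if and only if every client $k$ satisfies
\begin{equation}\label{eq:three}
p_k+p(\dn k)-p(\up k)+C_{3,k}\le L+B .
\end{equation}

\emph{Correctness.} ($\Rightarrow$): Let $G_1,\dots,G_m$ be a packing. Use the order $z,y,G_1,x_1,\dots,G_m,x_m$ on day~1 and the order $G_m,x_m,\dots,G_1,x_1,z,y$ on day 2. On day 3, schedule the jobs of length zero, then $z$, then the items. The left side of~\eqref{eq:three} equals $L+B$ for each $x_s$, for $y$ and for $z$. For an item it is at most $B-L+(2L-2D)+\nu M<L+B$.

($\Leftarrow$): Take a $K$-fair solution. Call $x_1,\dots,x_m,y$ \emph{large} and the other clients \emph{small}. On day 1, each large client has processing time at least $6D$, while the small clients together have less than $3D$.

No large client is below another. Otherwise some large client $k$ has a large client below it and none above it, and the left side of~\eqref{eq:three} is at least $12D-3D>L+B$.

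Next, $z$ is not below any $x_s$. Otherwise only items can be above $x_s$, and the left side of~\eqref{eq:three} for $x_s$ is at least $L+(B+D)-A>L+B$. Hence $p(\up z)\le L-D+A$, and~\eqref{eq:three} gives $C_{3,z}\le 2L-2D+A<p_{3,z}+M$. So $z$ precedes every item on day 3.

Every small client $k$ therefore has $C_{3,k}\ge12D$, and~\eqref{eq:three} yields $p(\up k)\ge 12D-L-B>3D$. Thus every small client is below a large one. By transitivity, no client is above a large client. Now~\eqref{eq:three} gives $p(\dn x_s)\le B$ for all $s$, and $p(\dn y)\le B+D$. Client $z$ must be below $y$, which leaves no room there for an item. So every item is below some $x_s$, and we put it in $G_s$ for one such $s$. Each group has size at most $B$, and hence exactly $B$.
\end{proof}

\subsection{Four or more identical days}

In the next reduction, an item precedes every bin client once and its own bin client a second time. All of this happens on the first two days. On the other days the items follow all bin clients. To make up for this loss, each item overtakes a block of \emph{spacer} clients on day 2.

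\paragraph{Parameters.} Fix $q\ge4$. Let $\ell\ge2$ be such that $q-2$ divides $\ell+1$, and put
\[
R=\sum_{i=0}^{\ell}(q-1)^i,\qquad m=\frac{2R}{q-2}+1,\qquad Q=\frac{q(m+1)}2,\qquad N=Q-q+1 .
\]
Since $R\equiv\ell+1\equiv0\pmod{q-2}$, the number $m$ is an odd integer. Also $R\ge13$ and $m>7$. From $2R=(q-2)(m-1)$ we get
\begin{equation}\label{eq:par}
(q-1)m=Q+R-1\qquad\text{and}\qquad N=m+R .
\end{equation}
Define $b$ and $d$ by $(q-2)(m+1)/2=bm+d$ with $0\le d<m$. Then $0\le b\le q-3$ and $bm+d=Q-m-1$.

We will have $m$ blocks $Y_1,\dots,Y_m$. The first $m-d$ are called \emph{early} and the last $d$ \emph{late}.

\begin{lemma}\label{lem:blocks}
There are $q$ orders of the blocks in which the positions of every block sum to $Q$, and such that
\begin{itemize}
\item the first order is $Y_1,\dots,Y_m$;
\item the second order is $Y_{m-d},\dots,Y_1,Y_m,\dots,Y_{m-d+1}$;
\item in the third order, all late blocks precede all early blocks.
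\end{itemize}
\end{lemma}
\begin{proof}
In the first two orders, the positions sum to $m-d+1$ for an early block and to $2m-d+1$ for a late block.

Let $q\ne5$. In the third order, list the late blocks and then the early blocks, each by increasing index. In the fourth order, do the same by decreasing index. These two orders contribute $m+d+1$ to an early block and $d+1$ to a late block, so every block has now reached $2(m+1)$. Lemma~\ref{lem:even} supplies the remaining $q-4$ orders.

Let $q=5$. Then $R$ is odd, so $m\equiv3\pmod4$. The number of early blocks is the even number $r=(m-3)/2$, and $d=r+3=2T+1$ with $T=r/2+1$. We give each block two labels $u$ and $v$. The early blocks get $u=v=-\frac{r-1}2,\dots,\frac{r-1}2$, in steps of one. The late blocks get $u=-T,\dots,T$ and
\[
v=\begin{cases}
u-1&\text{if }u\in\{T,\,1-T\},\\
u+2&\text{if }u\ne T\text{ and }u\equiv T\pmod 2,\\
u-2&\text{otherwise.}
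\end{cases}
\]
Their labels $v$ again run through $-T,\dots,T$. On the early blocks, $u+v$ takes the odd values in $[-r,r]$. On the late blocks it takes the even values in $[-r,r]$ and the values $\pm(r+1)$. So $u+v$ takes each integer value in $[-r-1,r+1]$ exactly once.

In the third order, list the late blocks and then the early blocks, each by increasing $u$. In the fourth order, do the same with $v$. In the fifth order, sort all blocks by decreasing $u+v$, which gives position $r+2-(u+v)$. These three orders contribute $2d+(r+1)+(r+2)=2m+3$ to an early block and $(d+1)+(r+2)=m+3$ to a late block. In both cases the total is $3m+4-d=5(m+1)/2$.
\end{proof}

\begin{theorem}\label{thm:four}
For every $q\ge4$, the \CES problem is strongly NP-hard on day-invariant instances.
\end{theorem}
\begin{proof}
Take an instance of \EBP. Adding a bin together with an item of size $B$ preserves the answer. Consecutive admissible values of $m$ differ by a factor that is bounded in terms of $q$. So we may assume that the number of bins is such a value $m$. After scaling, we may also assume that $q-1$ divides $B$. Put $e=RB/(q-1)$, an integer larger than $B$. We build an instance with two scales.
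\begin{itemize}
\item There are $m$ bin clients $x_1,\dots,x_m$ with $w=1$ and $\eps=e$.
\item Each block $Y_s$ consists of $\ell$ spacer clients with weights $(q-1)^1,\dots,(q-1)^\ell$ and $\eps=0$.
\item Each item $j$ is a client with $w_j=0$ and $\eps_j=a_j$.
\item The threshold is given by $K_0=(Q-1)R+1$ and $\kappa=eQ+(m+1)B$.
\end{itemize}
A block has weight $R-1$, and the total weight is $mR$. As $R=O(m)$, the number of clients and all processing times are polynomial in $\nu$, $m$ and $B$. By~\eqref{eq:par} and $e(q-1)=RB$, we also have
\begin{equation}\label{eq:kappa}
\kappa=eN+(N+1)B .
\end{equation}

\emph{Correctness.} ($\Rightarrow$): Let $G_1,\dots,G_m$ be a packing. The blocks follow the orders of Lemma~\ref{lem:blocks}. Each block is scheduled consecutively, by increasing weight on day 1 and by decreasing weight on all other days. With block indices taken modulo $m$, the first two days are
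\begin{align*}
\text{day 1:}\quad&G_1,x_1,Y_1,\ \ G_2,x_2,Y_2,\ \ \dots,\ \ G_m,x_m,Y_m,\\
\text{day 2:}\quad&G_m,Y_{m-d},x_m,\ \ G_{m-1},Y_{m-1-d},x_{m-1},\ \ \dots,\ \ G_1,Y_{1-d},x_1 .
\end{align*}
On each of the days $3,\dots,q$, the bin clients and the items form one consecutive \emph{cluster}, with all bin clients first. The bin clients are ordered by Lemma~\ref{lem:even} with $g=q-2$. On day 3, the cluster lies between the late and the early blocks. It is last on $b$ of the days $4,\dots,q$ and first on the other $q-3-b$.

The following table counts, over all days, how many bin clients, blocks and groups precede a given client. A bin client is counted as preceding itself, and a spacer's own block is left out.
\[
\begin{array}{l|ccc}
&\text{bin clients}&\text{blocks}&\text{groups}\\\hline
x_s&Q&Q-1&m+1\\
\text{spacer in }Y_s&N&Q-q&N+1\\
\text{item in }G_s&(q-1)m-1&Q-2&
\end{array}
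\]
We verify the rows. On days 1 and 2, client $x_s$ counts $m+1$ bin clients, $m$ blocks and $m+1$ groups. The other days add $(q-2)(m+1)/2$ bin clients, $d+bm=Q-m-1$ blocks and no groups.

An item counts $m-1$ bin clients and $m-1$ blocks on days 1 and 2. The other days add $(q-2)m$ bin clients and $Q-m-1$ blocks.

On days 1 and 2, an early block counts $m-d$ bin clients and a late block counts $2m-d$. Day 3 adds $m$ for early blocks only. So each spacer counts $2m-d+(q-3-b)m=qm-Q+1=N$ bin clients in total. It counts exactly one more group, the extra one arising on day 2. The entry $Q-q$ comes from Lemma~\ref{lem:blocks}.

The spacer of weight $(q-1)^i$ receives from its own block the weight
\[
q(q-1)^i+\sum_{1\le i'<i}(q-1)^{i'}+(q-1)\sum_{i<i'\le\ell}(q-1)^{i'}=(q-1)R .
\]
Using~\eqref{eq:par}, we obtain
\begin{align}
\tau_{\text{bin}}&=Q+(Q-1)(R-1)=K_0,\notag\\
\tau_{\text{spacer}}&=N+(Q-q)(R-1)+(q-1)R=K_0,\notag\\
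\tau_{\text{item}}&=(q-1)m-1+(Q-2)(R-1)=K_0-1.\label{eq:item}
\end{align}
Every group has size $B$, so $\lambda=eQ+(m+1)B=\kappa$ for the bin clients, and $\lambda=eN+(N+1)B=\kappa$ for the spacers by~\eqref{eq:kappa}. By Lemma~\ref{lem:scales}(i), the solution is $K$-fair.

($\Leftarrow$): Take a $K$-fair solution. The values $\tau$ computed above do not depend on the sizes of the groups, so Lemma~\ref{lem:scales}(ii) applies. Every heavy client $k$ thus has $\tau_k=K_0$ and $\lambda_k\le\kappa$. For an item $j$, define
\[
D_j=K_0-1-\tau_j\ge-1\qquad\text{and}\qquad E_j=\sum\nolimits_{s}(t_{j,x_s}-1).
\]
Over all days, $j$ is preceded by $(q-1)m-E_j$ bin clients. We show that $D_j=0$ and $E_j=1$ for all items.

First, sum $\lambda$ over the bin clients. This gives $\sum_s\lambda_{x_s}=emQ+\sum_j a_j(m+E_j)$, while $m\kappa=emQ+(m+1)A$. Hence
\begin{equation}\label{eq:E}
\sum\nolimits_j a_j(E_j-1)=\sum\nolimits_s\lambda_{x_s}-m\kappa\le0 .
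\end{equation}

Second, sum $\lambda$ over all clients according to their weights. Every client $j$ satisfies $\sum_k w_kt_{j,k}=q(mR+w_j)-\tau_j$. Moreover, $qmR-K_0+1=R(qm-Q+1)=RN$. Therefore
\begin{align*}
\sum\nolimits_k w_k\lambda_k&=em(RN+q-1)+\sum\nolimits_j a_j(RN+D_j)\\
&=mR\,(eN+B+BN)+\sum\nolimits_j a_jD_j=mR\kappa+\sum\nolimits_j a_jD_j .
\end{align*}
The left side is at most $mR\kappa$, so
\begin{equation}\label{eq:D}
\sum\nolimits_j a_jD_j\le0 .
\end{equation}

We claim that $2D_j+E_j-1\ge0$ for every item $j$, with equality only if $D_j=0$ and $E_j=1$. There are three cases.
\begin{itemize}
\item Let $D_j=-1$. Then $e\,((q-1)m-E_j)\le\lambda_j\le\kappa$ by Lemma~\ref{lem:scales}(i). Since $q\ge4$ and $m>7$,
\[
\frac{\kappa}{e}-Q=\frac{2(q-1)(m+1)}{(q-2)(m-1)}<4 .
\]
By~\eqref{eq:par} we get $E_j>R-5\ge8$, so the expression is positive.
\item Let $D_j\ge1$. Then $\tau_j<K_0$, so Lemma~\ref{lem:scales}(iii) gives $t_{j,x_s}\ge1$ for all $s$. Hence $E_j\ge0$, and the expression is positive.
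\item Let $D_j=0$. Again $t_{j,x_s}\ge1$ for all $s$, so $E_j\ge0$. All spacer weights are multiples of $q-1$, so $\tau_j\equiv-E_j\pmod{q-1}$. On the other hand, $\tau_j=K_0-1\equiv-1\pmod{q-1}$ by~\eqref{eq:item}. Hence $E_j\ge1$.
\end{itemize}
This proves the claim. By~\eqref{eq:E} and~\eqref{eq:D}, we have $\sum_j a_j(2D_j+E_j-1)\le0$. So indeed $D_j=0$ and $E_j=1$ for all items.

Each item therefore precedes one bin client twice and every other bin client once. Let $G_s$ consist of the items that precede $x_s$ twice, and let $B_s$ be their total size. Now~\eqref{eq:E} holds with equality, so $\lambda_{x_s}=\kappa$ for all $s$. Modulo $e$, this says that $A+B_s\equiv A+B$. As $B_s\ge0$ and $e>B$, we get $B_s\ge B$. The numbers $B_s$ sum to $mB$, so they all equal $B$.
\end{proof}

\subsection{Three identical days}

The construction above needs at least two days on which the cluster can be balanced. For $q=3$ we instead let the bin clients grow geometrically. The numbers then become exponential in $m$, but stay polynomial in $B$.

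\begin{theorem}\label{thm:threeinv}
On day-invariant instances with $q=3$, the \CES problem is NP-hard, and it has no pseudo-polynomial algorithm unless $\mathrm{FPT}=\mathrm{W}[1]$.
\end{theorem}
\begin{proof}
Given an instance of \EBP, we build an instance with two scales.
\begin{itemize}
\item There are three \emph{core} clients with $w=1$ and $\eps=0$.
\item For $s=1,\dots,m$, there is a bin client $x_s$ with $w=3\cdot2^{s-1}$ and $\eps=-2^{s-1}B$. Its processing time is $u_s=2^{s-1}(3H-B)$.
\item Each item $j$ is a client with $w_j=0$ and $\eps_j=a_j$.
\item We set $K_0=6\cdot2^m$ and $\kappa=A-2(2^m-1)B$, that is, $K=6H+2\sum_s u_s+A$.
\end{itemize}
All numbers are at most $2^{O(m)}A$. For $m=2$ this is a polynomial reduction from \textsc{Partition}. For unary input, a pseudo-polynomial algorithm would solve \EBP in time $2^{O(m)}A^{O(1)}$, implying $\mathrm{FPT}=\mathrm{W}[1]$.

\emph{Correctness.} Call a solution \emph{regular} if each $x_s$ precedes every heavy client of smaller weight on exactly two days, and the positions of each core client within the core sum to $6$. The weight of $x_s$ equals the total weight of the lighter clients, and $K_0$ is twice the total weight. It follows that $\tau_k=K_0$ for all heavy $k$ in a regular solution.

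Let $\Lambda_k=\sum_j a_jt_{j,k}$, where $j$ ranges over the items. In a regular solution, a core client has total completion time $K-A+\Lambda_k$. Since $\sum_{s'<s}u_{s'}=u_s-3H+B$, the total of $x_s$ is
\[
3u_s+3H+\sum_{s'<s}u_{s'}+2\sum_{s'>s}u_{s'}+\Lambda_{x_s}=K-A-B+\Lambda_{x_s}.
\]
So the heavy clients meet the threshold if and only if
\begin{equation}\label{eq:loads}
\Lambda_k\le A\ \text{ for each core client }k,\qquad\text{and}\qquad\Lambda_{x_s}\le A+B\ \text{ for each }s.
\end{equation}

($\Rightarrow$): Given a packing, use the orders
\begin{align*}
\text{day 1:}\quad&\text{core},\ G_1,x_1,\dots,G_m,x_m,\\
\text{day 2:}\quad&G_m,x_m,\dots,G_1,x_1,\ \text{core},\\
\text{day 3:}\quad&x_m,\dots,x_1,\ \text{core},\ \text{items},
\end{align*}
with the three cyclic shifts inside the core. This solution is regular. An item in $G_s$ precedes $x_s$ twice and every other heavy client once. Hence~\eqref{eq:loads} holds, and each item has $\tau_j<K_0$.

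($\Leftarrow$): Take a $K$-fair solution. By Lemma~\ref{lem:scales}(ii), all heavy clients have $\tau=K_0$. By Lemma~\ref{lem:scales}(iii), each of them precedes each other one at least once. Since $\tau_{x_m}=4w_{x_m}$ and the lighter clients have total weight $w_{x_m}$, each lighter heavy client precedes $x_m$ exactly once. Deleting $x_m$ lowers all their values $\tau$ to $6\cdot2^{m-1}$, and we can repeat the argument. So the solution is regular, and~\eqref{eq:loads} holds.

For an item $j$, let $c_j$ be the sum of $t_{j,k}$ over the core clients $k$. If $j$ precedes every heavy client at least once, then $c_j\ge3$. Suppose instead that $t_{j,k}=0$ for some heavy $k$. By Lemma~\ref{lem:scales}(iii), we have $\tau_j=\tau_k$, and $j$ is placed in the same way as $k$ relative to all other heavy clients. Then $c_j=3$ if $k$ is in the core, and $c_j=6$ if $k$ is a bin client.

By~\eqref{eq:loads}, we have $\sum_ja_jc_j\le3A$. So $c_j=3$ for all items, and every core client has total exactly $K$. An item that always follows a core client would then exceed $K$. We conclude that $t_{j,k}\ge1$ for all items $j$ and all heavy clients $k$, with equality when $k$ is in the core.

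Let $J$ be the set of items that precede every bin client exactly once. Suppose that $J\neq\emptyset$, and let $j$ be its last member on day 1. Every other item of $J$ precedes $j$ on day 1. An item outside $J$ precedes some $x_s$ more often than $j$ does, so it also precedes $j$ on some day. Hence the total of $j$ is at least $6H+2\sum_su_s+A+2a_j>K$, a contradiction.

So every item precedes some $x_s$ at least twice, and we put it in $G_s$ for one such $s$. By~\eqref{eq:loads}, each group has size at most $B$, and hence exactly $B$.
\end{proof}

Theorems~\ref{thm:three}, \ref{thm:four} and~\ref{thm:threeinv} together prove Theorem~\ref{thm:main}. The minimum threshold is an integer bounded by the sum of all processing times, so an FPTAS would give a pseudo-polynomial algorithm. This limits how far the PTAS of~\cite{HSS} can be improved.

\begin{corollary}
For every fixed $q\ge3$, minimizing $\max_j\sum_iC_{i,j}$ admits no FPTAS unless $\mathrm{P}=\mathrm{NP}$. For $q\ge4$ this holds even on day-invariant instances.
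\end{corollary}

\subsection{Few clients}

For unary input and constant $n$, the problem is solvable in polynomial time~\cite{HMNPS}. We show that the degree of the polynomial must grow with $n$, unless $\mathrm{FPT}=\mathrm{W}[1]$. A day with two nonzero jobs acts like a weighted edge that has to be oriented. Orientation and all-or-nothing flow problems of this type were studied for other parameters in~\cite{Szeider,BCW}, and our proof borrows that viewpoint together with the standard device of Sidon labels.

\begin{definition}
\textsc{Multicolored Clique}: Given a graph whose vertex set $V=\{1,\dots,|V|\}$ is split into nonempty classes $V_1,\dots,V_r$, where $r\ge2$, is there a clique with one vertex in each class?
\end{definition}

This problem is W[1]-hard with respect to $r$~\cite{FHRV}.

\begin{theorem}\label{thm:clients}
The \CES problem is W[1]-hard with respect to $n$, even if all numbers are encoded in unary.
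\end{theorem}
\begin{proof}
Put $Z=30|V|^3$ and $f(v)=2Z+v+2|V|v^2$, so that $2Z<f(v)\le2.1Z$. The sum $f(u)+f(v)$ determines $u+v$ by reduction modulo $2|V|$. It then determines $u^2+v^2$, and hence $\{u,v\}$. We first build a directed multigraph with weighted arcs.
\begin{itemize}
\item There are nodes $\alpha_1,\dots,\alpha_r$ with supply $5Z$ each, and a node $\omega$ with supply $-5Zr$. For each pair $g<h$ of classes, there are nodes $\beta_{gh}$ and $\gamma_{gh}$ with supply $0$.
\item For each edge $uv$ with $u\in V_g$ and $v\in V_h$, there is an arc $\beta_{gh}\to\gamma_{gh}$ of weight $f(u)+f(v)$.
\item The \emph{route} of class $g$ starts at $\alpha_g$, visits the pairs containing $g$ in lexicographic order, and ends at $\omega$. It enters each pair at its node $\beta$ and leaves it at its node $\gamma$. Each hop to a node $\beta$ or to $\omega$ consists of parallel arcs, one of weight $f(v)$ for each $v\in V_g$.
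\item For each $v\in V_g$, there is a \emph{bypass} arc $\alpha_g\to\omega$ of weight $5Z-f(v)$.
\end{itemize}
A set of arcs is \emph{balanced} if, at every node, its outgoing weight minus its incoming weight equals the supply. Each node becomes a client, so $n=r^2+1$. Each arc becomes a day on which its two endpoints have jobs as long as its weight, and all other jobs have length zero.

Let $\Omega$ be the total weight of all arcs, and set $K=3\Omega$. For a node $k$, let $\mathrm{in}(k)$ and $\deg(k)$ be the total weights of its incoming and its incident arcs, and put $c(k)=\mathrm{in}(k)+\mathrm{supply}(k)\le 2\Omega$. Client $k$ gets one private day, whose only nonzero job has length $K-c(k)-\deg(k)\ge0$ and belongs to $k$.

\emph{Correctness.} We may assume that jobs of length zero come first. A solution then corresponds to a set of \emph{selected} arcs, namely those whose tail is scheduled after their head. The total waiting time of $k$ is $\mathrm{in}(k)$, plus the selected outgoing weight, minus the selected incoming weight. The solution is $K$-fair if and only if this is at most $c(k)$ for all $k$. The supplies sum to zero, so this happens exactly when the selected set is balanced. It remains to show that a balanced set exists if and only if a multicolored clique does.

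($\Rightarrow$): At $\alpha_g$, the only way to reach $5Z$ is to select one bypass arc and one route arc. Let $v_g$ be the vertex of this route arc. We go through the pairs in lexicographic order and show that every hop of route $g$ selects exactly the arc of $v_g$.

By induction, node $\beta_{gh}$ receives $f(v_g)+f(v_h)$, which lies between $4Z$ and $5Z$. So exactly one arc to $\gamma_{gh}$ is selected, and it must belong to the edge $v_gv_h$. Exactly two selected arcs leave $\gamma_{gh}$, and their weights must be $f(v_g)$ and $f(v_h)$. This completes the induction and shows that $v_1,\dots,v_r$ is a clique.

($\Leftarrow$): Given a clique, select all arcs of its vertices and edges. This set is balanced.
\end{proof}

\section{The {\boldmath\WES} Problem}\label{sec:W}

Waiting times favor clients with long jobs, so the third day of Theorem~\ref{thm:three} is not needed. The following proof extends the \textsc{Partition} reduction of~\cite{KPS} to any number of bins.

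\begin{theorem}\label{thm:wait}
The \WES problem is strongly NP-hard for every $q\ge2$. For $q=2$ this holds on day-invariant instances.
\end{theorem}
\begin{proof}
It suffices to treat $q=2$. Given an instance of \EBP, create bin clients $x_1,\dots,x_m$ with processing time $3B$, and a client with processing time $a_j$ for each item $j$. Set $K=P-2B$. By~\eqref{eq:two}, client $k$ meets the threshold if and only if
\begin{equation}\label{eq:wait}
p(\dn k)-p(\up k)\le p_k-2B .
\end{equation}

\emph{Correctness.} ($\Rightarrow$): Given a packing, use $G_1,x_1,\dots,G_m,x_m$ on day 1 and $G_m,x_m,\dots,G_1,x_1$ on day 2. The left side of~\eqref{eq:wait} equals $B$ for a bin client, and is at most $B-3B$ for an item.

($\Leftarrow$): In a $K$-fair solution, consider a client $k$ with $\up k=\emptyset$. By~\eqref{eq:wait}, it is a bin client and $p(\dn k)\le B$. Every item is below such a client, so we obtain a packing.
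\end{proof}

\begin{corollary}
The \WES problem is W[1]-hard with respect to $n$, even if all numbers are encoded in unary.
\end{corollary}
\begin{proof}
Add one extra client to the construction of Theorem~\ref{thm:clients}. On the private day of $k$, give $k$ a job of length $K+1$ and the extra client a job of length $K-c(k)$. All other jobs of the extra client have length zero. In a $K$-fair solution the extra client precedes $k$ on this day, so $k$ may again wait at most $c(k)$ on the other days.
\end{proof}

\section{The {\boldmath\LES} Problem}\label{sec:L}

With zero due dates, lateness equals completion time. So Theorems~\ref{thm:main} and~\ref{thm:clients} also hold for \LES. The waiting time result carries over as well, and it rules out a fixed-parameter algorithm for the parameter $q+K$ unless $\mathrm{P}=\mathrm{NP}$.

\begin{corollary}
The \LES problem is strongly NP-hard for every $q\ge2$, even if $K=0$. For $q=2$ this holds with day-invariant processing times.
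\end{corollary}
\begin{proof}
In Theorem~\ref{thm:wait}, set $d_{i,j}=p_{i,j}$, so that $L_{i,j}=W_{i,j}$. Then add $K$ to all due dates of day 1, and replace the threshold by $0$.
\end{proof}

The choice $d_{i,j}=p_{i,j}$ also gives strong NP-hardness for the tardiness criterion of~\cite{KPS}, for every $q\ge2$. For lateness itself, strong NP-hardness with two days can alternatively be derived from the restricted numerical matching problem of Yu, Hoogeveen and Lenstra~\cite{YHL}.

\section{Summary and Future Research}\label{sec:end}

For all three criteria, we have determined the exact number of days at which fair repetitive scheduling becomes strongly NP-hard. There is no range of $q$ in which the general problems are only weakly NP-hard. Table~\ref{tab} lists the results.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c}
\hline
&Completion time&Waiting time&Lateness\\\hline
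Strongly NP-hard&$q\ge3$&$q\ge2$&$q\ge2$\\
\quad also if day-invariant&$q\ge4$&$q=2$&$q=2$ and $q\ge4$\\\hline
Parameter $n$, unary input&W[1]-hard&W[1]-hard&W[1]-hard\\\hline
Parameter $q+K$&FPT~\cite{HMNPS}&FPT~\cite{HMNPS}&NP-hard for $q=2$, $K=0$\\\hline
\end{tabular}
\caption{Summary of results. For three identical days, the completion time and lateness problems are NP-hard and have no pseudo-polynomial algorithm unless $\mathrm{FPT}=\mathrm{W}[1]$.}
\label{tab}
\end{table}

Two questions about day-invariant instances remain.
\begin{itemize}
\item Is \CES strongly NP-hard for three identical days? This would weaken the assumption in Theorem~\ref{thm:threeinv} to $\mathrm{P}\neq\mathrm{NP}$.
\item Is \WES strongly NP-hard for every fixed number $q\ge3$ of identical days?
\end{itemize}

\end{document}
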